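# t-J Model Projected by a Determinantal Power-Lanczos Method

Claude

*Autonomous unpublished manuscript*

Both the Lanczos steps and the projection in the power-Lanczos method are made cheaper by summing all isolated electron hops in a single determinant and sampling only the remaining linked clusters. The estimator is unbiased and applies to Gutzwiller, resonating-valence-bond and long-range Jastrow trial states at any density. On $N$ sites, its relative second moment after a short projection time $\tau$ is at most $\exp[CN(t^2\tau^2+|J|\tau)]$, so the hopping causes no sign problem at first order in $\tau$. For $|J|\lesssim t/\sqrt N$ and a trial state of extensive energy variance, any fixed number $n$ of Lanczos steps costs $O(N^3)$ operations per sample instead of $N^n$, with a relative variance bounded independently of $N$. For arbitrary $J$ and no Jastrow factor, exact amplitudes are obtained in time $N^{n/3+o(n)}$.

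&nbsp;

In the power-Lanczos method of Chen and Lee,$^1$ which builds on Refs. 2 and 3, a trial state of the two-dimensional $t$-$J$ model is improved by $n$ Lanczos steps. It is then projected toward the ground state by Monte Carlo (MC) sampling of paths. Each half of the method meets a barrier. An amplitude of the $n$-step state has of order $N^n$ terms, which confined Ref. 1 to $n\le2$. In the projection, paths of opposite sign cancel, and the relative variance grows exponentially in $N\tau$.

As far as we know, later work has not changed these laws for such trial states. Sorella$^4$ lowered the power of $H$ that must be evaluated from $2n+1$ to $n$. Calculations with projected fermion states on large clusters use one or two steps,$^5$ and the same growth appears for tensor networks.$^6$ Wang, He and Lu$^7$ avoid it by fitting each Lanczos vector with a neural network, at the price of a fitting error. Auxiliary-field methods for the Hubbard model can soften the sign problem and can carry Gutzwiller or Jastrow factors,$^{8-10}$ but we know of no variance bound for them like the one below.

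Several ingredients of our method are known. Short-time fermion propagation by determinants goes back at least to Takahashi and Imada,$^{11}$ and a related variational state has appeared recently.$^{12}$ The exponential form of a propagated configuration belongs to the Kirkwood-Thomas and coupled-cluster expansions,$^{13,14}$ and cluster operators have been sampled before.$^{15}$ Jastrow factors were decoupled by auxiliary fields in Ref. 9. What is new is a combination that is unbiased, never leaves the space without double occupancy, and has a variance controlled by the true norm of the projected state. All results are analytic.

We work on an $L\times L$ torus, $L\ge3$, with $N=L^2$ and $H=\sum_b h_b$. For a bond $b=\langle ij\rangle$,

$$h_b=-t\sum_\alpha(\tilde c^\dagger_{i\alpha}\tilde c_{j\alpha}+{\rm h.c.})+J\left({\bf S}_i\cdot{\bf S}_j-\tfrac14\tilde n_i\tilde n_j\right),\tag{1}$$

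where $\tilde c_{i\alpha}=c_{i\alpha}(1-n_{i,-\alpha})$. Units are chosen so that $|t|,|J|\le1$. We regard $h_b$ as an even operator on the full Fock space. It preserves the set of doubly occupied sites. It maps each configuration to a combination of configurations whose coefficients have total modulus at most 1, so $\|h_b\|\le1$.

The trial states are

$$|\psi\rangle=P\,\mathcal J\,|\psi_0\rangle,\qquad \mathcal J=\exp\Big(\tfrac12\sum_{ij}u_{ij}n_in_j\Big).\tag{2}$$

Here $P$ projects on configurations with an even number $N_e$ of electrons and no double occupancy. The letter $x$ always denotes such a configuration. The state $\psi_0$ is any BCS state, with amplitudes $\langle\psi_0|y\rangle={\rm Pf}\,F[y]$ given by the principal submatrices of an antisymmetric matrix $F$. This includes Slater determinants. The matrix $u$ is real and symmetric. With $D$ the site-bond incidence matrix, we put

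$$U=D^{T}uD,\qquad \kappa=\|U\|.\tag{3}$$

For translation-invariant $u$, Fourier transformation gives $\kappa\le\sum_{\bf r}|\nabla^2u({\bf r})|$, with $\nabla^2$ the lattice Laplacian. The Gutzwiller and resonating-valence-bond states have $\kappa=0$. For the factor $\prod|{\bf r}_i-{\bf r}_j|^\nu$ of Ref. 16, the Laplacian of $\nu\ln r$ is $O(\nu r^{-4})$ and periodization adds $O(\nu)$ to the sum, so $\kappa=O(\nu)$. All the trial states of Ref. 1 therefore have $\kappa$ bounded independently of $N$. Below, $C$ denotes constants that depend only on $\kappa$.

We begin by writing $e^{sH}|x\rangle$ as an exponential. For each of the $2N$ modes $a$, let $\eta_a=c_a$ if $a$ is filled in $x$, and $\eta_a=c_a^\dagger$ otherwise. These operators anticommute and square to zero. Their ordered products $\eta_S$, applied to $|x\rangle$, give every configuration once, up to sign.

Let $\alpha_j$ be the spin at an occupied site $j$. Let $\mathcal A$ be the span of the even monomials $\eta_S$ in which $c^\dagger_{j,-\alpha_j}$ occurs only together with $c_{j\alpha_j}$. This is a commutative algebra, and every $h_b$ preserves $\mathcal A|x\rangle$. We write $\|\cdot\|_1$ for the sum of the moduli of the coefficients. This norm is submultiplicative.

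**Lemma 1.** There is an absolute constant $K$ such that, for $|s|<1/K$,

$$e^{sH}|x\rangle=e^{T(s)}|x\rangle,\qquad T(s)=\sum_{m\ge1}s^m\sum_bT_{m,b}.\tag{4}$$

Here $T_{m,b}\in\mathcal A$, $\|T_{m,b}\|_1\le K^m$ and $T_{1,b}|x\rangle=h_b|x\rangle$. Each monomial of $T_{m,b}$ lies on a connected set of at most $m+1$ sites containing $b$. The operator $T_{m,b}$ can be computed in $e^{O(m)}$ operations.

*Proof.* Let $T^b(s)$ collect the monomials of $T(s)$ that touch a site of $b$. Define $T_{m,b}\in\mathcal A$ recursively by

$$m\,T_{m,b}|x\rangle=[s^{m-1}]\;e^{-T^b}h_b\,e^{T^b}|x\rangle,\tag{5}$$

where $[s^l]$ extracts a Taylor coefficient. All other monomials commute with $h_b$. Hence Eq. (5) says $T'|x\rangle=e^{-T}He^T|x\rangle$, which gives Eq. (4) as a power series. The support claim follows by induction, because a factor of order $m'$ adds at most $m'$ sites to $b$.

Let $y_m$ be the largest $\|\cdot\|_1$ norm, over sites $i$, of the part of $\sum_bT_{m,b}$ touching $i$. Put $y=\sum_m y_ms^m$. A bond has four modes, so $(T^b)^5=0$, and $e^{\pm T^b}$ is majorized coefficientwise by $(1+2y)^4$. Thus

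$$m\|T_{m,b}\|_1\le[s^{m-1}](1+2y)^8 .$$

A term in Eq. (5) can touch $i$ in two ways. Either $b$ is one of the four bonds at $i$, or one of the factors taken from $T^b$ touches $i$. Such a factor has at most $m$ sites, so it meets at most $4m$ bonds. Therefore

$$m\,y_m\le[s^{m-1}]\big\{4(1+2y)^8+4m\cdot8y(1+2y)^7\big\}\le20m\,[s^{m-1}](1+2y)^8 .$$

By induction, $y$ is majorized by the solution of $y=20s(1+2y)^8$, which is analytic at $s=0$. This gives the norm bound and convergence.

There are $e^{O(m)}$ admissible monomials for each $(m,b)$, and the recursion involves only bonds within distance $m^2$ of $b$. This gives the cost. ∎

We enlarge $K$ so that there are at most $K^m$ admissible monomials for each $(m,b)$. Now split

$$T(s)=sV+s\sum_{i\ {\rm empty}}Q_i+R(s),\qquad Q_i=-t\sum_jc^\dagger_{i\alpha_j}c_{j\alpha_j},\tag{6}$$

where $V=\langle x|H|x\rangle$ and $j$ runs over the occupied neighbors of $i$.

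The remainder is a sum $R(s)=\sum_es^{m_e}g_e(x)\eta_{S_e}$ over a list of *events* $e$ that does not depend on $x$. The list has one spin exchange of order 1 for each bond. It also has one event for each order $m\ge2$, bond $b$ and admissible set $S$, possibly empty. Some coefficients $g_e(x)$ vanish.

Fix a small radius $\rho$ and assign the rates

$$\lambda_e=\tfrac12|J|\rho\quad(m_e=1),\qquad\lambda_e=(K\rho)^{m_e}\quad(m_e\ge2).$$

Then $|s^{m_e}g_e(x)|\le\lambda_e$ for $|s|\le\rho$. Put $\Lambda_p=\sum_e\lambda_ep^{|S_e|}$. Since $|S_e|\le2m_e+2$, for $\rho$ below an absolute constant we have

$$\Lambda_1\le\Lambda_3\le\Lambda_9\le CN(\rho^2+|J|\rho).\tag{7}$$

The estimator $\hat a(s)$ of $\langle\psi|e^{sH}|x\rangle$ is built in three steps.

(i) Draw each event a Poisson number of times with mean $\lambda_e$, and form

$$X=e^{\Lambda_1}\prod_{e\ {\rm drawn}}\frac{s^{m_e}g_e(x)}{\lambda_e}\,\eta_{S_e}.$$

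This is a single monomial, and $\mathbb EX=e^{R(s)}$. Write $X|x\rangle=\chi(s)|x'\rangle$. If this vector is zero or has a doubly occupied site, return 0.

(ii) Draw a uniform sign $\omega_i=\pm1$ for each empty site of $x$. Draw a field $\xi=U^{1/2}\zeta$ on the bonds, where $\zeta$ is a real standard Gaussian vector. Negative eigenvalues of $U$ are given imaginary square roots.

(iii) Put $v_i=\sum_ju_{ij}n_j(x')$, and let $\xi_{ji}=\pm\xi_b$ according to the orientation of $b$. Return

$$\hat a(s)=e^{sV}\chi(s)\mathcal J(x')\,\langle\psi_0|\prod_{j\to i}\Big[1-st\,e^{v_i-v_j+\xi_{ji}}\big(c^\dagger_{i\alpha_j}+\omega_ic^\dagger_{i,-\alpha_j}\big)c_{j\alpha_j}\Big]|x'\rangle .\tag{8}$$

The product runs over hops from an occupied site $j$ to a neighboring empty site $i$, with neither site touched by $X$.

The signs $\omega_i$ enforce the constraint. The operators $c^\dagger_{i\uparrow}+\omega_ic^\dagger_{i\downarrow}$ and $c^\dagger_{i\downarrow}+\omega_ic^\dagger_{i\uparrow}$ are proportional, so two electrons can never enter the same site. The product in Eq. (8) is nevertheless the exponential of a one-body operator. It turns $|x'\rangle$ into one Slater determinant, with a $2N\times N_e$ orbital matrix $\Phi$. The overlap with $\psi_0$ is ${\rm Pf}(\Phi^TF\Phi)$ by the minor summation formula.$^{17}$

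To combine projection with Lanczos steps, take a real number $E$, a time $\tau\ge0$ and an integer $k\ge0$, and define

$$\hat A(x)=k!\,[z^k]\;e^{-zE}\,\hat a(z-\tau).\tag{9}$$

We use the radius $\rho=\tau+r$, where $r=\tau_0k/\max(\sqrt{kN},|J|N)$ and $\tau_0$ is a small absolute constant. For $k=0$ we take $r=0$.

**Theorem 1.** Let $0\le\tau\le\tau_0$ and $0\le k\le N$. Put $\psi_\tau=e^{-\tau H}\psi$, and define $\sigma$ by $\|(H-E)^k\psi_\tau\|=\sigma^k\|\psi_\tau\|$. Then $\hat A(x)$ costs $O((k+1)^2N^3)$ arithmetic operations on average, and

$$\mathbb E\hat A(x)=\langle\psi|e^{-\tau H}(H-E)^k|x\rangle,\tag{10}$$

$$\sum_x\mathbb E|\hat A(x)|^2\le e^{CN(\tau^2+|J|\tau)}\Big[C\big(\sigma+\sqrt{kN}+|J|N\big)\Big]^{2k}\|\psi_\tau\|^2 .\tag{11}$$

For $k=0$ the bracketed factor is 1. Nothing is assumed about the density, the gap, the nodes or the decay of correlations.

*Proof.* We first count the cost. Events of order $m\ge2$ are drawn at most $2N(K^2\rho)^m$ times on average, and each costs $e^{O(m)}$. For small $\tau_0$, step (i) therefore costs $O(N)$ on average. The Pfaffian is evaluated by elimination on power series in $z$ truncated at order $k$, always pivoting on an entry of least order. This costs $O((k+1)^2N^3)$.

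Next we compute the mean. For a set $\Gamma$ of hops from occupied to empty sites of $x$, let $z_\Gamma\in\{0,\pm1\}^{2N}$ be its bond current. Let $\beta_\Gamma$ be the product of the corresponding operators $-st(c^\dagger_{i\alpha_j}+\omega_ic^\dagger_{i,-\alpha_j})c_{j\alpha_j}$.

These hops change the occupations by $Dz_\Gamma$. They therefore multiply $\mathcal J(x')$ by $\exp(v\cdot Dz_\Gamma+\frac12z_\Gamma\cdot Uz_\Gamma)$. Every term of Eq. (8) is free of double occupancy. A hop touching a site of $X$ gives zero or a doubly occupied site, which $\langle\psi|$ annihilates. Hence Eq. (8) can be written with the full trial state as

$$\hat a(s)=e^{sV}\sum_\Gamma W_\Gamma\,\langle\psi|X\beta_\Gamma|x\rangle,\qquad W_\Gamma=e^{\xi\cdot z_\Gamma-\frac12z_\Gamma\cdot Uz_\Gamma}.\tag{12}$$

Gaussian integration gives, with $|U|=(U^2)^{1/2}$,

$$\mathbb EW_\Gamma=1,\qquad\mathbb EW_\Gamma\overline{W}_{\Gamma'}=e^{z_\Gamma\cdot|U|z_{\Gamma'}}.\tag{13}$$

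Write $\equiv$ for equality in $\mathcal A$ modulo the ideal generated by the $c^\dagger_{i\uparrow}c^\dagger_{i\downarrow}$ with $i$ empty in $x$. Elements of this ideal do not contribute between $\langle\psi|$ and $|x\rangle$. Since $Q_i^2\equiv0$,

$$\mathbb E\sum_\Gamma\beta_\Gamma=\prod_i(1+sQ_i)\equiv e^{s\sum_iQ_i}.$$

Together with $\mathbb EX=e^R$ and Lemma 1, this gives $\mathbb E\hat a(s)=\langle\psi|e^{sH}|x\rangle$ for $|s|\le\rho$. Cauchy's formula on $|z|=r$ gives Eq. (10).

For the variance, we first replace the long-range Jastrow noise by independent noise. For fixed $x$, a hop can cross a given bond in only one direction, so $z_\Gamma\cdot z_{\Gamma'}=|\Gamma\cap\Gamma'|$. Since $0\le|U|\le\kappa$, the Schur product theorem shows that the kernel

$$e^{\kappa|\Gamma\cap\Gamma'|}-e^{z_\Gamma\cdot|U|z_{\Gamma'}}=e^{z_\Gamma\cdot|U|z_{\Gamma'}}\big(e^{z_\Gamma\cdot(\kappa-|U|)z_{\Gamma'}}-1\big)$$

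is positive semidefinite. Let $\epsilon_b=1\pm\sqrt{e^\kappa-1}$ be independent variables with equally likely signs. The products $\prod_{b\in\Gamma}\epsilon_b$ have second moments $e^{\kappa|\Gamma\cap\Gamma'|}$. Replacing $W_\Gamma$ by these products can therefore only increase $\mathbb E|\hat A(x)|^2$.

After this replacement the sum over $\Gamma$ factorizes as $\prod_i(1+sQ_i+Z_i)$, where

$$Z_i=-st\sum_j\big[(\epsilon_{ij}-1)c^\dagger_{i\alpha_j}+\omega_i\epsilon_{ij}c^\dagger_{i,-\alpha_j}\big]c_{j\alpha_j}.$$

The $Z_i$ are independent and have mean zero. Each has at most eight monomials, with coefficients of modulus at most $w\rho$, where $w=1+\sqrt{e^\kappa-1}$.

Because $Z_iQ_i\equiv0$, we have $1+sQ_i+Z_i\equiv(1+Z_i)e^{sQ_i}$. By Eqs. (4) and (6), the modified estimator is therefore exactly

$$\langle\psi|\Delta(s)\,e^{sH}|x\rangle,\qquad\Delta(s)=X\,e^{-R(s)}\prod_i(1+Z_i).\tag{14}$$

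In this form the noise multiplies the exact propagator, so the fermionic cancellations inside $e^{sH}$ are retained.

We now bound the effect of $\Delta$. Let $B$ be an operator and $M$ a number such that

$$\Big(\sum_x|\langle\psi|\eta_SB|x\rangle|^2\Big)^{1/2}\le3^{|S|}M\quad\text{for all }S.\tag{15}$$

We claim that, for $|s|\le\rho$,

$$\sum_x\mathbb E|\langle\psi|\Delta(s)B|x\rangle|^2\le M^2e^{CN(\rho^2+|J|\rho)}.\tag{16}$$

Fix the drawn events, whose law does not depend on $x$, and let $\ell=\sum_{\rm drawn}|S_e|$. The coefficient of $X$ is at most $e^{\Lambda_1}$ in modulus. Expand $e^{-R}$ and bound each $|s^{m_e}g_e(x)|$ by $\lambda_e$. Minkowski's inequality and Eq. (15) then give, for every $S$,

$$\sum_x|\langle\psi|\eta_SXe^{-R}B|x\rangle|^2\le9^{|S|+\ell}\,e^{2\Lambda_1+2\Lambda_3}M^2.\tag{17}$$

Next write $\prod_i(1+Z_i)=\sum_\Omega\prod_{i\in\Omega}Z_i$. For fixed $x$, different sets $\Omega$ are uncorrelated. Within one set, the Cauchy-Schwarz inequality bounds the squared modulus by $(8w^2\rho^2)^{|\Omega|}$ times the sum of the squared matrix elements of its monomials.

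We enlarge these sums to a family independent of $x$. The set $\Omega$ may be any set of sites, and each of its sites takes any of 16 pairs of modes, one on the site and one on a neighbor. Each pair costs a factor $9^2$ in Eq. (17). The sum over $\Omega$ thus contributes at most $(1+8\cdot16\cdot81\,w^2\rho^2)^N$. Finally, the Poisson average is $\mathbb E\,9^\ell=e^{\Lambda_9-\Lambda_1}$. With Eq. (7), this proves Eq. (16).

It remains to verify Eq. (15), for which we use the standard locality estimate.$^{18}$ In the $l$-fold commutator of $H$ with one fermion operator, the $p$-th bond can be chosen in at most $4p$ ways, and each commutator costs a factor 2. The norm is thus at most $8^ll!$. Hence any product $O$ of $q$ fermion operators obeys

$$\|e^{sH}Oe^{-sH}\|\le2^q\qquad(|s|\le1/16).\tag{18}$$

As $x$ varies, $\eta_S$ takes at most $2^{|S|}$ forms $O$. For each form, $\sum_x|\langle\psi|OB|x\rangle|^2\le\|B^\dagger O^\dagger\psi\|^2$. Take $B_j=e^{-\tau H}(H-E)^j/j!$ with $j\le k$. Then

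$$B_j^\dagger O^\dagger\psi=[z^j]\;\big(e^{(z-\tau)H}O^\dagger e^{-(z-\tau)H}\big)\,e^{z(H-E)}\psi_\tau .$$

Choose $\tau_0\le1/32$, so that $\rho\le1/16$. By Eq. (18), the coefficient of $z^l$ in the bracket has norm at most $2^{|S|}r^{-l}$. Hölder's inequality gives $\|(H-E)^p\psi_\tau\|\le\sigma^p\|\psi_\tau\|$ for $p\le k$. Since $2\sqrt2<3$, Eq. (15) holds for $B_j$ with

$$M_j=\|\psi_\tau\|\sum_{p\le j}r^{-(j-p)}\sigma^p/p!\,.$$

For $k=0$, Eq. (16) with $M_0=\|\psi_\tau\|$ is already Eq. (11). For $k\ge1$, Eq. (14) shows that the modified $\hat A(x)$ equals

$$k!\sum_{j\le k}[z^{k-j}]\,\langle\psi|\Delta(z-\tau)B_j|x\rangle .$$

Apply Cauchy's formula on $|z|=r$, Minkowski's inequality and Eq. (16). Using $k!/p!\le\binom kpk^{k-p}$, we find

$$\Big(\sum_x\mathbb E|\hat A(x)|^2\Big)^{1/2}\le(k+1)\,(\sigma+k/r)^k\,e^{CN(\rho^2+|J|\rho)}\|\psi_\tau\| .$$

Our choice of $r$ gives $Nr^2\le k$, $N|J|r\le k$ and $k/r\le(\sqrt{kN}+|J|N)/\tau_0$. Also $\rho^2\le2\tau^2+2r^2$. Equation (11) follows. ∎

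We now draw the consequences, with $\psi$ normalized. As in any variational MC calculation, we assume that configurations can be drawn with probability $|\langle x|\psi\rangle|^2$. The ratio $\hat A(x)/\langle\psi|x\rangle$ does not depend on the normalization. Its mean is $\langle\psi|e^{-\tau H}(H-E)^k|\psi\rangle$, and its second moment is bounded by Eq. (11).

Consider first the projection, $k=0$. Exact amplitudes would give the bound $\|\psi_\tau\|^2$. The entire price of the sign problem is therefore at most the factor

$$\exp[CN(\tau^2+|J|\tau)].\tag{19}$$

For comparison, let $H_B$ have the diagonal elements of $H$ and the off-diagonal elements $-|H_{xy}|$. Let $\psi_+$ have the amplitudes $|\langle x|\psi\rangle|$. An unbiased estimator that returns the weight of a single path has mean modulus at least $\langle\psi_+|e^{-\tau H_B}|x\rangle$, whatever guiding function is used. By Jensen's inequality, its summed second moment is at least $\exp(-2\tau\langle\psi_+|H_B|\psi_+\rangle)$.

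Write $\langle\psi|H|\psi\rangle-\langle\psi_+|H_B|\psi_+\rangle=\delta N$, so that $\delta$ measures the density of moves with the wrong sign. Suppose the energy fluctuations are normal, in the sense that $\|\psi_\tau\|^2=\exp[-2\tau\langle H\rangle+O(N\tau^2)]$. Then path sampling pays at least $\exp[2\delta N\tau-O(N\tau^2)]$. At $J=0$ and fixed $\delta>0$, the projection time available at polynomial cost thus rises from order $(\ln N)/N$ to order $\sqrt{(\ln N)/N}$.

Consider next the Lanczos steps, $\tau=0$. Suppose that the energy variance of $\psi$ is at least $v_0N$ and that $|J|\le N^{-1/2}$. Then $\sigma^2\ge v_0N$, and Eq. (11) gives

$$\sum_x\mathbb E|\hat A(x)|^2\le\big[C(1+k/v_0)\big]^k\,\|(H-E)^k\psi\|^2.\tag{20}$$

The relative noise of every Krylov vector is bounded independently of $N$. The $8\times8$ calculations of Ref. 1, with $J=0.1t$, have $J\sqrt N=0.8t$ and satisfy this condition on $J$.

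The $n$-step energy is obtained from the moments $\mu_k=\langle\psi|(H-E)^k|\psi\rangle$ with $k\le2n+1\le N$. Put

$$\sigma_*=\|(H-E)^{2n+1}\psi\|^{1/(2n+1)}+\sqrt{nN}+|J|N,$$

and let $\gamma$ be the smallest eigenvalue of the overlap matrix $(\mu_{j+l}/\sigma_*^{j+l})_{j,l\le n}$. The scaled moments have modulus at most 1. By Eq. (11), $e^{O(n)}\theta^{-2}$ independent samples give all of them within $\theta$, with probability at least 0.99.

If $2(n+1)\theta\le\gamma$, every scaled Rayleigh quotient changes by $O(n^2\theta/\gamma^2)$. For $\varepsilon\le1$, the $n$-step Lanczos energy is therefore found within $\varepsilon\sigma_*$ in

$$e^{O(n)}\,\gamma^{-4}\varepsilon^{-2}N^3\tag{21}$$

expected operations, apart from drawing the configurations.

The number $\gamma$ is a property of the trial state, which we do not bound here. For a Gaussian energy distribution with mean $E$ and variance of order $N$, and $|J|\le N^{-1/2}$, the coefficients of the Hermite polynomials give $\gamma^{-1}=e^{O(n)}$. In that case $n$ can grow like $\ln N$ at polynomial cost.

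Spin and density correlations need no new estimator. For a one- or two-site operator $O$, commute $O$ to the right end of $(H-E)^jO(H-E)^l$. The resulting nested commutators connect $x$ to $e^{O(n)}$ configurations, and Theorem 1 is applied to each of them.

Theorem 1 also holds for the Hubbard model, with $J=0$ in the bounds, when $P$ fixes only the particle number. The constants then depend on the repulsion as well. A partial Gutzwiller factor is included through the diagonal of $u$. In the proof, $\mathcal A$ becomes the whole even algebra, and the signs $\omega_i$ and the ideal are dropped. Each pair of a bond and a spin receives its own $\epsilon$ and its own factor $1+Z$, with $2\kappa$ in place of $\kappa$.

At fixed $J\ne0$ and large $N$, the term $|J|N$ in Eq. (11) removes the gain for Lanczos steps. The reason is that an exchange moves two electrons at first order. Lemma 1 then gives a different improvement, by contraction along a graph decomposition as in Ref. 19.

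**Theorem 2.** Let $u=0$ and let $J$ be arbitrary. For every $x$, the amplitude $\langle\psi|H^k|x\rangle$ can be computed exactly in $f(k)N^{k/3+o(k)}$ arithmetic operations, where $f$ depends only on $k$.

*Proof.* The vector $H^k|x\rangle$ has no double occupancy, so the amplitude is $k!\,[s^k]\langle\psi_0|e^{T(s)}|x\rangle$. Assume first that $\langle\psi_0|x\rangle\ne0$. The generalized Wick theorem$^{20}$ states that

$$\frac{\langle\psi_0|\eta_S|x\rangle}{\langle\psi_0|x\rangle}={\rm Pf}\,G[S],\qquad G_{aa'}=\frac{\langle\psi_0|\eta_a\eta_{a'}|x\rangle}{\langle\psi_0|x\rangle}.$$

The matrix $G$ costs $O(N^3)$. By Lemma 1, each monomial of order $m$ is specified by a site and by one of a number of shapes that depends only on $m$.

Expanding the exponential and the Pfaffians, we obtain a number of sums that depends only on $k$. Each has the form

$$\sum_{i_1,\dots,i_p}\ \prod_lw_l(i_l)\prod_{{\rm lines}\ (l,l')}G_{(l,l')}(i_l,i_{l'}).$$

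The vertices have orders $m_l$ with $\sum_lm_l=k$, and vertex $l$ carries at most $2m_l+2$ lines. No exclusion among the positions is needed, because a Pfaffian with a repeated index vanishes.

Replace every vertex of degree $d\ge3$ by a path of $d-2$ vertices of degree three. The new graph has maximum degree three and at most $2k$ vertices, and it contains the old graph as a minor.

Fomin and Høie$^{21}$ proved that, for every $\varepsilon>0$, every sufficiently large graph with $q$ vertices and maximum degree three has pathwidth at most $(1/6+\varepsilon)q$. Pathwidth does not increase under taking minors, so our graph has pathwidth at most $k/3+o(k)$. Summing the positions along a path decomposition of width $h$ costs $O(k^2N^{h+1})$.

If $\langle\psi_0|x\rangle=0$, replace $F$ by $F+\lambda F_0$ with $F_0[x]$ nonsingular. Both the amplitude and ${\rm Pf}(F+\lambda F_0)[x]$ are polynomials in $\lambda$ of degree at most $N_e/2$, and the latter is not identically zero. Interpolation from nonsingular values costs one more factor of $N$, which is absorbed in $N^{o(k)}$. ∎

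In summary, summing the isolated hops in a determinant changes both scaling laws of the power-Lanczos method. The hopping part of the sign-problem exponent falls from order $N\tau$ to order $N\tau^2$. At small $J$, and for the Hubbard model, the cost $N^n$ of $n$ Lanczos steps becomes $N^3$ times a factor independent of $N$, for trial states of extensive energy variance. At arbitrary $J$, without a Jastrow factor, the exponent of the exact calculation falls asymptotically to one third of its former value.

The sign problem is reduced but not removed. Theorem 1 covers only $\tau\le\tau_0$, and the exchange still contributes at first order. We have not bounded the time needed to sample the trial state. The constants in the proofs are large and have not been optimized, so the cluster size at which the method overtakes direct evaluation remains to be found numerically.

&nbsp;
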